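\documentclass{amsart}
\usepackage{amssymb, amsmath, geometry}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[The optimal constant between cb and $(1,cb)$-summing norms]{The optimal constant between completely bounded and $(1,cb)$-summing norms, with applications to quantum XOR games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the completely bounded norm of a linear map from an operator space into the dual of a C$^*$-algebra is at most twice its $(1,cb)$-summing norm, and that the constant $2$ is optimal. Junge, Kubicki, Palazuelos and Villanueva had obtained the constant $8\sqrt2$ and asked whether it can be taken equal to one. We also answer their corresponding question on quantum XOR games: entanglement can outperform one-way classical communication by a factor arbitrarily close to $2$, and never by more than $\pi/\sqrt2$.
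\end{abstract}

\maketitle

\section{Introduction and main results}

Grothendieck-type theorems for operator spaces \cite{PS,HM08} are closely tied to the study of entanglement. Embezzling states lead to elementary proofs of these theorems \cite{RV14}, and the theorems in turn control the values of quantum XOR games \cite{RV15}. In this setting a universal constant measures how much one resource can gain over another, so its exact value is of interest. The purpose of this paper is to compute one such constant.

Let us introduce the two norms involved. A linear map $T:X\to Y$ between operator spaces is completely bounded if
$$\|T\|_{cb}:=\sup_d\|id\otimes T:M_d(X)\to M_d(Y)\|<\infty,$$
and it is $(1,cb)$-summing \cite{Ju} if
$$\pi_{1,cb}(T):=\|id\otimes T:\ell_1\otimes_{min}X\to\ell_1(Y)\|<\infty.$$
In general neither norm controls the other. However, Junge, Kubicki, Palazuelos and Villanueva \cite[Theorem 1.1]{JKPV} proved that $\|T\|_{cb}\le K\pi_{1,cb}(T)$ whenever $Y$ is the dual of a C$^*$-algebra. Their proof factors $T$ through $R\cap C$ and gives $K=8\sqrt2$. They left open whether $K=1$ is possible, and we are not aware of any later improvement of the constant. Our main result determines it.

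\begin{theorem}\label{TMain}
Let $X$ be an operator space and let $A$ be a C$^*$-algebra. Then every linear map $T:X\to A^*$ satisfies
$$\|T\|_{cb}\le 2\,\pi_{1,cb}(T).$$
The constant $2$ is optimal, even if $A$ is required to be a matrix algebra and $X$ a subspace of a matrix algebra.
\end{theorem}

The upper bound rests on the construction of a contraction-valued function on a torus with prescribed Fourier coefficients of degree one (Proposition \ref{lifting}). Statements of this kind are dual to the noncommutative Khintchine inequality in $L_1$ \cite{LPP,HM07}. Our function is a corner of a product of $2\times2$ matrices, an idea which in the scalar case goes back to Fournier \cite{Fo74}. The new point is that, if the factors are suitably ordered, the construction accommodates unequal row and column weights. For the lower bound we use fermionic creation and annihilation operators, which are also behind the extremal examples in \cite{HI,HM07}, and we test them against bosonic ones.

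The motivation in \cite{JKPV} came from quantum XOR games. Given such a game $G$, let $\beta^*(G)$ be the best bias for players who share entanglement, and let $\beta_{owc}(G)$ be the best bias when they share none but Alice may send a classical message to Bob (see Section \ref{Sec:QXOR}). It is shown in \cite[Section 4]{JKPV} that $\beta^*(G)\le C\beta_{owc}(G)$ with $C=32\sqrt2$, and it is asked there whether $C=1$ works, that is, whether entanglement is ever strictly better than the message. We show that it is.

\begin{theorem}\label{TGames}
Every quantum XOR game $G$ satisfies
$$\beta^*(G)\le\frac{\pi}{\sqrt2}\,\beta_{owc}(G).$$
Moreover, for every $\epsilon>0$ there is a quantum XOR game $G$ with $\beta^*(G)>(2-\epsilon)\beta_{owc}(G)$.
\end{theorem}

Thus the optimal constant for games lies between $2$ and $\pi/\sqrt2=2.221\ldots$ We have not been able to close this gap. Let us mention that no universal constant exists for three or more players \cite{JP}. Sharp constants have recently been found for the related, dimension-dependent problem of comparing local and global measurements \cite{LS,Li}.

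The paper is organized as follows. Section \ref{Sec:Prel} collects some elementary facts about the two norms and about Fock spaces. Theorem \ref{TMain} is proved in Section \ref{Sec:Main}, and Theorem \ref{TGames} in Section \ref{Sec:QXOR}.

\section{Preliminaries and some basic results}\label{Sec:Prel}

We refer to \cite{Pi03} for operator space theory. We write $\|\cdot\|_p$ for the Schatten norms, $|\alpha|$ for the Euclidean norm of $\alpha\in\C^N$ and $e_{ij}$ for the matrix units. The symbol $\E$ denotes integration against the Haar probability of a torus $\T^N$, whose coordinate functions are $z_1,\dots,z_N$.

\subsection{Completely bounded maps into the dual of a C$^*$-algebra}

We give $A^*$ its standard dual operator space structure.\footnote{Using the opposite structure amounts to replacing $A$ by $A^{op}$, so Theorem \ref{TMain} does not depend on this convention.} Thus, for $T:X\to A^*$,
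\begin{equation}\label{cb}
\|T\|_{cb}=\sup\Big\|\sum_{i,j,k,l}\langle Tx_{ij},y_{kl}\rangle\, e_{ij}\otimes e_{kl}\Big\|,
\end{equation}
where the supremum runs over all $d$ and all contractions $(x_{ij})\in M_d(X)$ and $(y_{kl})\in M_d(A)$. As in \cite{RV14}, we evaluate the norm in \eqref{cb} on two unit vectors of $\C^d\otimes\C^d$, take their Schmidt decompositions, and absorb the resulting unitaries into $(x_{ij})$ and $(y_{kl})$. This gives
\begin{equation}\label{schmidt}
\|T\|_{cb}=\sup\Big|\sum_{i,j=1}^d\lambda_i\mu_j\langle Tx_{ij},y_{ij}\rangle\Big|,
\end{equation}
where the supremum also runs over unit vectors $\lambda,\mu\in\mathbb R^d$ with nonnegative entries. By continuity, the entries may be assumed strictly positive.

Each row and each column of a contraction is a contraction. Hence, if $(x_{ij})$ is a contractive matrix of operators and $\lambda,\mu$ are as above,
\begin{equation}\label{rowcol}
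\sum_{i,j}\lambda_i^2\,x_{ij}x_{ij}^*\le1\qquad\text{and}\qquad\sum_{i,j}\mu_j^2\,x_{ij}^*x_{ij}\le1.
\end{equation}

\subsection{$(1,cb)$-summing maps}

The space $\ell_1$ carries its maximal operator space structure, so that
\begin{equation}\label{l1min}
\Big\|\sum_s e_s\otimes x_s\Big\|_{\ell_1\otimes_{min}X}=\sup\Big\|\sum_s u_s\otimes x_s\Big\|,
\end{equation}
the supremum being over all families $(u_s)$ of contractions on a Hilbert space. We will use one lower and one upper estimate for $\pi_{1,cb}$. In both, $Y$ is a Banach space.

\begin{lemma}\label{summing}
Let $X\subset B(H)$ be an operator space, let $T:X\to Y$ be $(1,cb)$-summing and let $f:\T^N\to X$ be continuous. Then
$$\E\|Tf\|\le\pi_{1,cb}(T)\min\big\{\|\E ff^*\|^{1/2},\|\E f^*f\|^{1/2}\big\}.$$
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m\in X$ and let $u_1,\dots,u_m$ be contractions. The inequality $\|\sum a_sb_s\|\le\|\sum a_sa_s^*\|^{1/2}\|\sum b_s^*b_s\|^{1/2}$, applied to the commuting elements $1\otimes x_s$ and $u_s\otimes1$ in either order, gives
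$$\Big\|\frac1m\sum_su_s\otimes x_s\Big\|\le\min\Big\{\Big\|\frac1m\sum_sx_sx_s^*\Big\|^{1/2},\Big\|\frac1m\sum_sx_s^*x_s\Big\|^{1/2}\Big\}.$$
By \eqref{l1min}, $\frac1m\sum_s\|Tx_s\|$ is at most $\pi_{1,cb}(T)$ times the right-hand side. The lemma follows by passing to the limit in Riemann sums.
\end{proof}

The next lemma is the easy half of the domination theorem for these maps \cite[Remark 5.11]{Pi98}.

\begin{lemma}\label{domination}
Let $X\subset M_n$ and let $\rho\in M_n$ be positive with trace one. If $T:X\to Y$ satisfies $\|Tx\|\le c\,\|\rho^{1/2}x\rho^{1/2}\|_1$ for all $x\in X$, then $\pi_{1,cb}(T)\le c$.
\end{lemma}

\begin{proof}
Given finitely many $x_s\in X$, choose contractions $u_s\in M_n$ with $\|\rho^{1/2}x_s\rho^{1/2}\|_1=\tr(\rho^{1/2}x_s\rho^{1/2}u_s)$. The unit vector $\xi=\sum_je_j\otimes\rho^{1/2}e_j$ satisfies
$$\sum_s\|\rho^{1/2}x_s\rho^{1/2}\|_1=\Big\langle\xi,\Big(\sum_su_s^T\otimes x_s\Big)\xi\Big\rangle,$$
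and we conclude by \eqref{l1min}.
\end{proof}

\subsection{Fock spaces}\label{Sub:Fock}

The following facts are standard, see \cite[Section 5.2]{BR}. Fix $N\ge2$. On the fermionic Fock space $\F=(\C^2)^{\otimes N}$ consider the annihilation operators
$$c_k=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(k-1)}\otimes\begin{pmatrix}0&1\\0&0\end{pmatrix}\otimes1^{\otimes(N-k)},\qquad1\le k\le N.$$
They satisfy $c_kc_l+c_lc_k=0$ and $c_kc_l^*+c_l^*c_k=\delta_{kl}$. Put $\hat m=\sum_kc_k^*c_k$ and $c(\alpha)=\sum_k\alpha_kc_k$ for $\alpha\in\C^N$. The anticommutation relations give
\begin{equation}\label{car}
xx^*+x^*x=|\alpha|^2+|\beta|^2\qquad\text{for }x=c(\alpha)+c(\beta)^*.
\end{equation}
For each unitary $U\in M_N$ there is a unitary $\Gamma$ on $\F$ which commutes with $\hat m$ and satisfies $\Gamma c(\alpha)\Gamma^*=c(U\alpha)$ for all $\alpha$.

Let $\B$ be the linear span of an orthonormal family $(e_\n)$ indexed by the tuples $\n=(n_1,\dots,n_N)$ of nonnegative integers, and write $\ell(\n)=\sum_kn_k$. The bosonic annihilation operators act on $\B$ by $b_ke_\n=\sqrt{n_k}\,e_{\n'}$, where $\n'$ is obtained from $\n$ by lowering $n_k$ by one. They commute with each other and satisfy $b_kb_l^*-b_l^*b_k=\delta_{kl}$. The operator $\hat n=\sum_kb_k^*b_k$ acts by $\hat ne_\n=\ell(\n)e_\n$, and its eigenvalue $n$ has multiplicity $d_n=\binom{N+n-1}{n}$.

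Finally, we need the basic identity of the supersymmetric oscillator. On $\F\otimes\B$ let $D=\sum_kc_k^*\otimes b_k$. The relations above give $D^2=0$ and
$$DD^*+D^*D=\sum_{k,l}c_k^*c_l\otimes(b_l^*b_k+\delta_{kl})+\sum_{k,l}c_lc_k^*\otimes b_l^*b_k=\hat m\otimes1+1\otimes\hat n.$$
Therefore,
\begin{equation}\label{susy}
(D+D^*)^2=\hat m\otimes1+1\otimes\hat n.
\end{equation}

\section{Main result}\label{Sec:Main}

This section contains the proof of Theorem \ref{TMain}. We begin with the inequality and then show that it is sharp.

\subsection{The upper bound}

The idea is to write the coefficients in \eqref{schmidt} as
$$\lambda_i\mu_j=(\lambda_i+\mu_j)\cdot\frac{\lambda_i\mu_j}{\lambda_i+\mu_j}.$$
The first factor is assigned to $x_{ij}$. It splits into a row part and a column part, and this accounts for the constant $2$. The second factor is assigned to $y_{ij}$, and the following key proposition shows that it causes no further loss.

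\begin{prop}\label{lifting}
Let $A$ be a unital C$^*$-algebra, let $y_1,\dots,y_N\in A$, and let $\lambda_k,\mu_k>0$ be such that
$$\sum_k\lambda_k^2\,y_ky_k^*\le1\qquad\text{and}\qquad\sum_k\mu_k^2\,y_k^*y_k\le1.$$
Then there is a trigonometric polynomial $Z:\T^N\to A$ such that $\|Z(z)\|\le1$ for all $z\in\T^N$ and
$$\E\,\bar z_kZ=\frac{\lambda_k\mu_k}{\lambda_k+\mu_k}\,y_k,\qquad1\le k\le N.$$
Moreover, $Z(\omega z)=\omega Z(z)$ for all $\omega\in\T$ and $z\in\T^N$.
\end{prop}

When $\lambda_k=\mu_k=1$ for all $k$, this is the dual form of the noncommutative Khintchine inequality with constant $2$; see \cite{LPP,Fo14}. In that case a better constant is known \cite{HM07}. What matters here is that the ratios $\lambda_k/\mu_k$ are arbitrary.

\begin{proof}
Put
$$\theta_k=\frac{\lambda_k}{\lambda_k+\mu_k},\qquad v_k=\frac{\lambda_k\mu_k}{\lambda_k+\mu_k}\,y_k=(1-\theta_k)\lambda_ky_k=\theta_k\mu_ky_k,$$
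and reorder the indices so that $\theta_1\ge\theta_2\ge\dots\ge\theta_N$. Define $P_0=Q_{N+1}=1$ and, for $1\le k\le N$,
\begin{align*}
P_k&=1-\sum_{l\le k}\frac{v_lv_l^*}{1-\theta_l}=1-\sum_{l\le k}(1-\theta_l)\lambda_l^2\,y_ly_l^*,\\
Q_k&=1-\sum_{l\ge k}\frac{v_l^*v_l}{\theta_l}=1-\sum_{l\ge k}\theta_l\,\mu_l^2\,y_l^*y_l.
\end{align*}
We have $1-\theta_l\le1-\theta_k$ for $l\le k$, and $\theta_l\le\theta_k$ for $l\ge k$. The hypotheses therefore give
$$P_{k-1}\ge P_k\ge\theta_k\qquad\text{and}\qquad Q_{k+1}\ge Q_k\ge1-\theta_k.$$
In particular all these elements are invertible, and
\begin{equation}\label{riccati}
v_kQ_{k+1}^{-1}v_k^*\le\frac{v_kv_k^*}{1-\theta_k}=P_{k-1}-P_k,\qquad
v_k^*P_{k-1}^{-1}v_k\le\frac{v_k^*v_k}{\theta_k}=Q_{k+1}-Q_k.
\end{equation}
Set
$$p_k=P_{k-1}^{-1/2}P_k^{1/2},\qquad w_k=P_{k-1}^{-1/2}v_kQ_{k+1}^{-1/2},\qquad q_k=Q_k^{1/2}Q_{k+1}^{-1/2}.$$
Then \eqref{riccati} says that $p_kp_k^*\le1-w_kw_k^*$ and $q_k^*q_k\le1-w_k^*w_k$. Since $p_k$ is invertible, $\|w_k\|<1$, and the elements
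$$s_k=(1-w_kw_k^*)^{-1/2}p_k,\qquad t_k=q_k(1-w_k^*w_k)^{-1/2}$$
are contractions. For $\zeta\in\T$ define
\begin{align*}
J_k(\zeta)&=\begin{pmatrix}1&0\\0&t_k\end{pmatrix}
\begin{pmatrix}(1-w_kw_k^*)^{1/2}&\zeta w_k\\-\bar\zeta w_k^*&(1-w_k^*w_k)^{1/2}\end{pmatrix}
\begin{pmatrix}s_k&0\\0&1\end{pmatrix}
=\begin{pmatrix}p_k&\zeta w_k\\-\bar\zeta\,t_kw_k^*s_k&q_k\end{pmatrix}.
\end{align*}
The middle factor is unitary, so $J_k(\zeta)$ is a contraction in $M_2(A)$. We let $Z(z)$ be the $(1,2)$ entry of the product $J_1(z_1)J_2(z_2)\cdots J_N(z_N)$. Clearly $\|Z(z)\|\le1$.

To compute the Fourier coefficients, note that
$$\E J_l(z_l)=\begin{pmatrix}p_l&0\\0&q_l\end{pmatrix},\qquad\E\,\bar z_kJ_k(z_k)=\begin{pmatrix}0&w_k\\0&0\end{pmatrix}.$$
The variables are independent and the products telescope, so
$$\E\,\bar z_kZ=p_1\cdots p_{k-1}\,w_k\,q_{k+1}\cdots q_N=P_{k-1}^{1/2}\,w_k\,Q_{k+1}^{1/2}=v_k.$$
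The last assertion follows from $J_k(\omega\zeta)=\diag(\omega,1)J_k(\zeta)\diag(\bar\omega,1)$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{TMain}]
Assume that $\pi_{1,cb}(T)<\infty$. Let $(x_{ij})$, $(y_{ij})$, $\lambda$ and $\mu$ be as in \eqref{schmidt}, with all $\lambda_i,\mu_j>0$. By \eqref{rowcol}, we can apply Proposition \ref{lifting} in the unital C$^*$-algebra $A^{**}$, with the pairs $(i,j)$ as indices. We obtain a contraction-valued function $Z:\T^{d^2}\to A^{**}$ such that
$$\E\,\bar z_{ij}Z=\frac{\lambda_i\mu_j}{\lambda_i+\mu_j}\,y_{ij}.$$
Consider the $X$-valued functions
$$f(z)=\sum_{i,j}\lambda_i\bar z_{ij}x_{ij},\qquad g(z)=\sum_{i,j}\mu_j\bar z_{ij}x_{ij}.$$
By \eqref{rowcol} and the orthonormality of the $z_{ij}$, we have $\E ff^*\le1$ and $\E g^*g\le1$. Hence Lemma \ref{summing} gives
$$\Big|\sum_{i,j}\lambda_i\mu_j\langle Tx_{ij},y_{ij}\rangle\Big|=\big|\E\langle T(f+g),Z\rangle\big|\le\E\|Tf\|+\E\|Tg\|\le2\,\pi_{1,cb}(T).$$
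We conclude by \eqref{schmidt}.
\end{proof}

\subsection{Optimality of the constant}\label{Sub:Example}

We use the notation of Section \ref{Sub:Fock}. Fix $0<\nu<1$ and put $\kappa=\sqrt{\nu(1-\nu)}$. We will let $N\to\infty$ first and $\nu\to0$ afterwards. Consider the density matrix
$$\rho=\diag(1-\nu,\nu)^{\otimes N}=(1-\nu)^{N-\hat m}\nu^{\hat m}\in B(\F).$$
Index the rows and columns of $M_{N+1}$ by $0,1,\dots,N$, and define $\gamma:M_{N+1}\to B(\F)$ and $S_N:B(\F)\to M_{N+1}^*$ by
\begin{equation}\label{defS}
\gamma(y)=\sum_{k=1}^N\big(y_{k0}\,c_k+y_{0k}\,c_k^*\big),\qquad\langle S_Nx,y\rangle=\tr\big(\gamma(y)\,\rho^{1/2}x\rho^{1/2}\big).
\end{equation}

Our example is a restriction of $S_N$. Let $M=\lceil\nu N+N^{2/3}\rceil$ and let $\Pi$ be the spectral projection of $\hat m$ corresponding to $[0,M]$. In the state $\rho$, the observable $\hat m$ has the binomial law $\mathrm{Bin}(N,\nu)$. By Chebyshev's inequality,
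$$\tr\big(\rho(1-\Pi)\big)\le\delta_N:=\mathbb P\big(\mathrm{Bin}(N,\nu)\ge M\big)\le N^{-1/3}.$$
Put $\tilde c_k=\Pi c_k\Pi=c_k\Pi$ and
$$X_N=\operatorname{span}\{\tilde c_k,\tilde c_k^*:1\le k\le N\}\subset B(\F),\qquad T_N=S_N|_{X_N}.$$
Since $c_k^*\rho^{1/2}=\sqrt{(1-\nu)/\nu}\;\rho^{1/2}c_k^*$, we have
$$\tr\big(\rho^{1/2}c_k^*\rho^{1/2}\tilde c_l\big)=\sqrt{\frac{1-\nu}{\nu}}\,\tr(\rho\,c_k^*c_l\Pi)=\kappa_N\delta_{kl},$$
where $\kappa_N=\kappa\,\mathbb P\big(\mathrm{Bin}(N-1,\nu)\le M-1\big)$ satisfies $(1-\delta_N)\kappa\le\kappa_N\le\kappa$. Also, $\tr(\rho^{1/2}c_k\rho^{1/2}\tilde c_l)=0$, because this operator lowers $\hat m$ by two. These identities and their complex conjugates give
\begin{equation}\label{actionT}
\langle T_N\tilde c_k^*,y\rangle=\kappa_N\,y_{k0},\qquad\langle T_N\tilde c_k,y\rangle=\kappa_N\,y_{0k}.
\end{equation}
We estimate the two norms of $T_N$ separately.

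\begin{lemma}\label{small}
We have $\limsup_{N\to\infty}\pi_{1,cb}(T_N)\le(1-\nu)^{-1}$.
\end{lemma}

\begin{proof}
Every $x\in X_N$ has the form $x=\Pi x_0\Pi$ with $x_0=c(\alpha)+c(\beta)^*$. By \eqref{actionT},
\begin{equation}\label{Tx}
\|T_Nx\|\le\kappa\,(|\alpha|+|\beta|).
\end{equation}
We claim that
\begin{equation}\label{additive}
\|\rho^{1/2}x_0\rho^{1/2}\|_1\ge(1-\nu)\,\kappa\,(|\alpha|+|\beta|).
\end{equation}
Conjugating by a suitable unitary $\Gamma$, which commutes with $\rho$, we may assume that $\alpha$ and $\beta$ are supported on the first two coordinates. Then $x_0$ acts only on the first two tensor factors. Since $\rho$ is a product state, it suffices to prove \eqref{additive} for $N=2$.

In that case let $w=\rho^{1/2}x_0\rho^{1/2}$, let $\Omega$ be a unit vector spanning the kernel of $\hat m$, and let $p$ be the projection onto $\C\Omega$. The vectors
$$w\Omega=(1-\nu)\kappa\;c(\beta)^*\Omega,\qquad w^*\Omega=(1-\nu)\kappa\;c(\alpha)^*\Omega$$
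are orthogonal to $\Omega$. Since $(1-p)wp+pw(1-p)=\frac12\big(w-(2p-1)w(2p-1)\big)$, we get
$$\|w\|_1\ge\|(1-p)wp+pw(1-p)\|_1=\|w\Omega\|+\|w^*\Omega\|=(1-\nu)\kappa\,(|\beta|+|\alpha|).$$
This proves the claim.

Now $x_0-x=(1-\Pi)x_0+\Pi x_0(1-\Pi)$, while $\|x_0\|\le|\alpha|+|\beta|$ by \eqref{car} and $\|\rho^{1/2}(1-\Pi)\|_2\le\sqrt{\delta_N}$. H\"older's inequality and \eqref{additive} then give
$$\|\rho^{1/2}x\rho^{1/2}\|_1\ge\big((1-\nu)\kappa-2\sqrt{\delta_N}\big)(|\alpha|+|\beta|).$$
By \eqref{Tx} and Lemma \ref{domination}, $\pi_{1,cb}(T_N)\le\kappa/\big((1-\nu)\kappa-2\sqrt{\delta_N}\big)$ for large $N$.
\end{proof}

The vector $\psi$ in the next lemma is an embezzling state of the type used in \cite{LTW,RV15}.

\begin{lemma}\label{large}
For each $N$ there are an integer $d$, selfadjoint contractions $(x_{ij})\in M_d(X_N)$ and $(y_{ij})\in M_d(M_{N+1})$, and a unit vector $\psi\in\C^d\otimes\C^d$ such that the numbers
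$$V_N=\Big\langle\psi,\sum_{i,j,k,l}\langle T_Nx_{ij},y_{kl}\rangle\,(e_{ij}\otimes e_{kl})\,\psi\Big\rangle$$
are real and satisfy $\liminf_{N\to\infty}V_N\ge2\sqrt{1-\nu}$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\sqrt N\rfloor$. We identify $\C^d$ with $\B_L=\operatorname{span}\{e_\n:\ell(\n)\le L\}$, and we write $\tilde b_k$ for the restriction of $b_k$ to this invariant subspace. Define
$$\mathbf x=\frac1{\sqrt{M+L}}\sum_{k=1}^N\big(\tilde c_k^*\otimes\tilde b_k+\tilde c_k\otimes\tilde b_k^*\big)\in X_N\otimes B(\B_L).$$
This is the compression of $(D+D^*)/\sqrt{M+L}$ to $\Pi\F\otimes\B_L$. For $\xi$ in that subspace, \eqref{susy} gives $\|(D+D^*)\xi\|^2\le(M+L)\|\xi\|^2$. So $\mathbf x$ is a selfadjoint contraction.

Next, let $a_k=\tilde b_k\hat n^{-1/2}$, understood to be zero on the kernel of $\hat n$. Then $\sum_ka_k^*a_k\le1$, and hence
$$\mathbf y=\sum_{k=1}^N\big(e_{k0}\otimes a_k+e_{0k}\otimes a_k^*\big)\in M_{N+1}\otimes B(\B_L)$$
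is a selfadjoint contraction. We take $(x_{ij})=\mathbf x$, $(y_{ij})=\mathbf y$ and
$$\psi=\frac1{\sqrt{L+1}}\sum_{n=0}^L\frac1{\sqrt{d_n}}\sum_{\ell(\n)=n}e_\n\otimes e_\n.$$
By \eqref{actionT},
$$V_N=\frac{\kappa_N}{\sqrt{M+L}}\Big\langle\psi,\sum_k\big(\tilde b_k\otimes a_k+\tilde b_k^*\otimes a_k^*\big)\psi\Big\rangle.$$
Using $nd_n/d_{n-1}=N+n-1$, we compute
$$\Big\langle\psi,\sum_k(\tilde b_k\otimes a_k)\psi\Big\rangle=\frac1{L+1}\sum_{n=1}^L\frac1{\sqrt{d_nd_{n-1}}}\sum_{\ell(\n)=n}\sum_k\frac{n_k}{\sqrt n}=\frac1{L+1}\sum_{n=1}^L\sqrt{N+n-1}.$$
Therefore
$$V_N\ge2\kappa_N\,\frac L{L+1}\sqrt{\frac N{M+L}},$$
and the right-hand side tends to $2\kappa/\sqrt\nu=2\sqrt{1-\nu}$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{TMain}]
By \eqref{cb} we have $\|T_N\|_{cb}\ge V_N$. Lemmas \ref{small} and \ref{large} then give
$$\liminf_{N\to\infty}\frac{\|T_N\|_{cb}}{\pi_{1,cb}(T_N)}\ge2(1-\nu)^{3/2}.$$
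Letting $\nu\to0$ finishes the proof.
\end{proof}

\begin{remark}
The constant cannot be one even if the domain is required to be a full matrix algebra. Indeed, \eqref{car} gives $\|\gamma(y)\|\le\sqrt2\|y\|$, so $\pi_{1,cb}(S_N)\le\sqrt2$ by Lemma \ref{domination}, while $\|S_N\|_{cb}\ge V_N$. For such domains the optimal constant thus lies in $[\sqrt2,2]$. We do not know its value.
\end{remark}

\section{Quantum XOR games via contractive liftings}\label{Sec:QXOR}

In a quantum XOR game \cite{RV15}, a referee draws a bipartite state from a known ensemble and sends one register to Alice and the other to Bob. Each of them returns a sign, and they win if the product of the two signs equals a sign attached to the state. The bias of a strategy is the probability of winning minus the probability of losing. It depends on the game only through a selfadjoint matrix $G\in M_n\otimes M_m$ with $\|G\|_1\le1$, and every such matrix arises from a game. The biases are positively homogeneous in $G$, so we ignore the normalization.

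We use the following two expressions, which are derived in \cite[Section 4]{JKPV}. Write $G(x,y)=\tr\big(G(x\otimes y)\big)$. The entangled bias is
\begin{equation}\label{ent}
\beta^*(G)=\sup\Big\langle\psi,\sum_{i,j,k,l}G(x_{ij},y_{kl})\,(e_{ij}\otimes e_{kl})\,\psi\Big\rangle,
\end{equation}
where the supremum is over all $d$, all selfadjoint contractions $(x_{ij})\in M_d(M_n)$ and $(y_{ij})\in M_d(M_m)$, and all unit vectors $\psi\in\C^d\otimes\C^d$. The bias with one-way classical communication from Alice to Bob is
\begin{equation}\label{owc}
\beta_{owc}(G)=\sup\sum_sG(E_{+,s}-E_{-,s},B_s).
\end{equation}
Here $s$ runs over an arbitrary finite set of messages, the matrices $E_{\pm,s}\in M_n$ are positive with $\sum_s(E_{+,s}+E_{-,s})=1$, and the $B_s\in M_m$ are selfadjoint contractions. It is enough to require $\sum_s(E_{+,s}+E_{-,s})\le1$, since the remainder can be assigned to an extra message with $B_s=0$.

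Theorem \ref{TMain} combined with the estimate $\pi_{1,cb}\le4\beta_{owc}$ of \cite[Proposition 4.1]{JKPV} would give the constant $8$. To do better we work directly with Proposition \ref{lifting}. Bob's observables must be selfadjoint, so we need the following variant of it.

\begin{lemma}\label{salifting}
Under the hypotheses of Proposition \ref{lifting}, for every $0<t<1$ there is a continuous function $B:\T^N\to A$, whose values are selfadjoint contractions, such that
$$\E\,\bar z_kB=\frac{2t}{\pi}\,\frac{\lambda_k\mu_k}{\lambda_k+\mu_k}\,y_k,\qquad1\le k\le N.$$
\end{lemma}

\begin{proof}
The function $\phi(\zeta)=\frac4\pi\arctan\zeta=\frac4\pi\big(\zeta-\zeta^3/3+\cdots\big)$ maps the open unit disc into the strip $|\operatorname{Re}\zeta|<1$. Let $Z$ be given by Proposition \ref{lifting} and put
$$B(z)=\tfrac12\big(\phi(tZ(z))+\phi(tZ(z))^*\big).$$
By the Sz.-Nagy dilation theorem \cite[Theorem 1.1]{Pa}, in a faithful representation of $A$ the element $\phi(tZ(z))$ is a compression of $\phi(tU)$ for some unitary $U$. Hence $-1\le B(z)\le1$.

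Since $Z(\omega z)=\omega Z(z)$, the invariance of the Haar measure gives $\E\,\bar z_kZ^j=0$ for $j\ge2$ and $\E\,\bar z_k(Z^*)^j=0$ for $j\ge1$. The series defining $B$ converges uniformly, so $\E\,\bar z_kB=\frac{2t}\pi\,\E\,\bar z_kZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TGames}]
We start with the upper bound. Consider a strategy as in \eqref{ent}, and let $V$ be its bias. After a local change of basis and a compression, we may assume that $\psi=\sum_i\lambda_ie_i\otimes e_i$ with all $\lambda_i>0$. Then
$$V=\sum_{i,j}\lambda_i\lambda_j\,G(x_{ij},y_{ij}),\qquad x_{ij}^*=x_{ji},\quad y_{ij}^*=y_{ji}.$$
Fix $0<t<1$ and put $h_{ij}=\lambda_i\lambda_j/(\lambda_i+\lambda_j)$. By \eqref{rowcol} and Lemma \ref{salifting}, there is a continuous function $B:\T^{d^2}\to M_m$, whose values are selfadjoint contractions, with $\E\,\bar z_{ij}B=\frac{2t}\pi h_{ij}y_{ij}$. Exchanging $i$ and $j$ and taking adjoints, we also get $\E\,z_{ji}B=\frac{2t}\pi h_{ij}y_{ij}$. Hence the functions $g_{ij}=(\bar z_{ij}+z_{ji})/\sqrt2$ satisfy
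\begin{equation}\label{gB}
\E\,g_{ij}B=\frac{2\sqrt2\,t}{\pi}\,h_{ij}\,y_{ij}.
\end{equation}
Note that the $g_{ij}$ are orthonormal and that $\overline{g_{ij}}=g_{ji}$.

For Alice, define
$$f=\sum_{i,j}\lambda_i\,g_{ij}\,x_{ij},\qquad E_\pm=\tfrac14(1\pm f)(1\pm f)^*.$$
(A similar squaring device is used in \cite{Li}.) The matrices $E_\pm(z)$ are positive, and \eqref{rowcol} gives
\begin{equation}\label{povm}
\E(E_++E_-)=\tfrac12\big(1+\E ff^*\big)\le1.
\end{equation}
Moreover, $E_+-E_-=\frac12(f+f^*)=\frac12\sum_{i,j}(\lambda_i+\lambda_j)g_{ij}x_{ij}$. By \eqref{gB},
\begin{equation}\label{value}
\E\,G(E_+-E_-,B)=\frac{\sqrt2\,t}{\pi}\,V.
\end{equation}

It remains to make the set of messages finite. For $p\ge3$, let $\Lambda_p\subset\T^{d^2}$ be the subgroup of points whose coordinates are $p$-th roots of unity. The $g_{ij}$ are still orthonormal for the uniform probability on $\Lambda_p$, so \eqref{povm} holds for this measure too. Thus $E_{\pm,z}=E_\pm(z)/|\Lambda_p|$ and $B_z=B(z)$, for $z\in\Lambda_p$, form an admissible family in \eqref{owc}. Its value is a Riemann sum for the left-hand side of \eqref{value}. Letting $p\to\infty$ and then $t\to1$, we obtain $\beta_{owc}(G)\ge\frac{\sqrt2}\pi V$, as desired.

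For the lower bound we return to the notation of Section \ref{Sub:Example} and consider the selfadjoint matrix
$$G_N=\sum_{k=1}^N\Big(\rho^{1/2}c_k\rho^{1/2}\otimes e_{0k}+\rho^{1/2}c_k^*\rho^{1/2}\otimes e_{k0}\Big)\in B(\F)\otimes M_{N+1}.$$
By \eqref{defS}, $G_N(x,y)=\langle S_Nx,y\rangle$. Hence Lemma \ref{large} provides an entangled strategy with bias $V_N$, and
$$\liminf_{N\to\infty}\beta^*(G_N)\ge2\sqrt{1-\nu}.$$
On the other hand, if $y\in M_{N+1}$ is a selfadjoint contraction, then $\gamma(y)$ is selfadjoint and \eqref{car} gives $\gamma(y)^2=\sum_k|y_{k0}|^2\le1$. So every family as in \eqref{owc} satisfies
\begin{align*}
\sum_sG_N(E_{+,s}-E_{-,s},B_s)&=\sum_s\tr\big(\gamma(B_s)\,\rho^{1/2}(E_{+,s}-E_{-,s})\rho^{1/2}\big)\\
&\le\sum_s\tr\big(\rho\,(E_{+,s}+E_{-,s})\big)=1.
\end{align*}
That is, $\beta_{owc}(G_N)\le1$. For $\nu$ small and $N$ large, the game $G_N/\|G_N\|_1$ has the required property.
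\end{proof}

We close with two comments. First, the separation above concerns communication from Alice to Bob, as in \cite{JKPV}; it says nothing about communication in the other direction or in both. Second, the whole gap between $2$ and $\pi/\sqrt2$ comes from the passage to selfadjoint values. If \eqref{gB} could be achieved without the factor $2\sqrt2/\pi$, the same proof would give $\beta^*(G)\le2\beta_{owc}(G)$. We expect this last inequality to be true.

\end{document}
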